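\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand\CB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\CD{\mathcal{D}}
\newcommand\CE{\mathcal{E}}
\newcommand\CF{\mathcal{F}}
\newcommand\CL{\mathcal{L}}
\newcommand\CM{\mathcal{M}}
\newcommand\CN{\mathcal{N}}
\newcommand\CP{\mathcal{P}}
\newcommand\CZ{\mathcal{Z}}
\newcommand\BM{\mathbf{M}}
\newcommand\BZ{\mathbf{Z}}
\newcommand\Coco{\mathbf{C}}
\newcommand\Cosp{\mathbf{Cosp}}
\newcommand\Mod{\mathbf{Mod}}
\newcommand\Alg{\mathbf{Alg}}
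\newcommand\Lag{\mathbf{Lag}}
\newcommand\CALG{\mathrm{CALG}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\Fun{\mathrm{Fun}}
\newcommand\Rex{\mathrm{Rex}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\FP{\mathrm{FPdim}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\ex{\mathrm{ex}}
\newcommand\one{\mathbf{1}}
\newcommand\comp{\overline{\mathrm{C}}}

\begin{document}

\begin{center}\LARGE
The full center as a 3-functor
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2em

\begin{abstract}
The full center of a module category over a monoidal category $\CC$ is a commutative algebra in the monoidal center $\CZ(\CC)$. Davydov, Kong and Runkel made this construction into a 2-functor when $\CC$ is a fusion category. They conjectured that it comes from a lax 3-functor between tricategories, which should also exist for finite tensor categories.

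We prove these conjectures. The lax 3-functor exists for any $\CC$ once the internal homs and relative tensor products in its definition exist. For a finite tensor category over an algebraically closed field, it is defined on all finite module categories, and it is non-lax exactly on the indecomposable exact ones, with non-zero functors.

We also determine the image. After rescalings of natural transformations are added as 3-cells, the full center is a triequivalence from indecomposable exact module categories to Lagrangian algebras, simple cospans and simple pointed bimodules.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\CC$ be a monoidal category. The \emph{full center} $Z(\CM)$ of a $\CC$-module category $\CM$ is a commutative algebra in the monoidal center $\CZ(\CC)$ \cite{Da}. It generalizes the center of an algebra over a field, and in conformal field theory it describes the bulk fields. Davydov, Kong and Runkel \cite{DKR} extended this construction to module functors and module natural transformations. Their main theorem \cite[Thm.\,5.15]{DKR} gives a lax 2-functor
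\[
 \BZ:\BM\longrightarrow\underline{\CALG}(\CZ(\CC))
\]
from a 2-category $\BM$ of $\CC$-modules to a bicategory of commutative algebras, provided that two families of comparison morphisms are invertible. For indecomposable semisimple modules over a fusion category they obtain a non-lax 2-functor \cite[Thm.\,7.10]{DKR}. They conjecture that the target is the truncation of a tricategory $\CALG(\CZ(\CC))$, and that without the invertibility assumptions $\BZ$ is a lax 3-functor \cite[Conj.\,4.20 and 5.17]{DKR}. (Numbers refer to the arXiv version of \cite{DKR}.)

\medskip
In this paper we prove both conjectures (Theorems \ref{thm:tricat} and \ref{thm:lax}). For a finite tensor category $\CC$ over an algebraically closed field of any characteristic, we go on to show the following.
\begin{itemize}
\item The lax 3-functor is defined on all finite $\CC$-modules. It is non-lax on indecomposable exact modules and non-zero functors, and this class of modules cannot be enlarged (Theorems \ref{thm:criterion} and \ref{thm:nonlax}).
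\item The whole bicategory of morphisms between the full centers of two such modules has a description in terms of ordinary finite-dimensional algebras (Theorem \ref{thm:cosp}).
\item Once rescalings are added to its source as 3-cells, $\BZ$ is a triequivalence onto an intrinsically defined tricategory of Lagrangian algebras (Theorem \ref{thm:equiv}).
\end{itemize}

\subsection{The center of an algebra over a field}

The need for a third categorical level is already visible for algebras over a field $k$. To an algebra $D$ one assigns its center $Z(D)$, and to a bimodule $X$ its algebra of bimodule endomorphisms. To a bimodule map $\phi:X\to X'$ one assigns the space $\Hom(X,X')$ of all bimodule maps, with $\phi$ as a marked point. The two ways of composing bimodule maps give comparison maps
\begin{align*}
 \Hom(X',X'')\otimes_{\End(X')}\Hom(X,X')&\longrightarrow\Hom(X,X''),\\
 \Hom(X,X')\otimes_{Z(D)}\Hom(Y,Y')&\longrightarrow\Hom(X\otimes_DY,X'\otimes_DY').
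\end{align*}
Take $D=k[\epsilon]/(\epsilon^2)$, with $X,X',X''$ right and $Y,Y'$ left $D$-modules. For $X=X''=D$ and $X'=k$, the first map has image $k\epsilon\subset D$. For $X=X'=Y=Y'=D$, the second is the inclusion $D\to\End_k(D)$. Neither is invertible, so these maps must be kept as part of the structure. For a matrix algebra $D$ and $X'\neq0$, both are invertible. Over a general finite tensor category, the role of matrix algebras is played by indecomposable exact module categories.

\subsection{The full center for module categories}

Internal homs $[F,G]\in\CZ(\CC)$ between module functors replace the spaces $\Hom(X,X')$. The assignment of \cite{DKR} is
\begin{equation}\label{eq:Z}
\begin{aligned}
 \CM&\longmapsto Z(\CM)=[\id_\CM,\id_\CM],\\
 (F:\CM\to\CN)&\longmapsto\big(Z(\CM)\to Z(F)\leftarrow Z(\CN)\big),\qquad Z(F)=[F,F],\\
 (\phi:F\to G)&\longmapsto\big([F,G],\ \phi:\one\to[F,G]\big).
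\end{aligned}
\end{equation}
The marked points make coherence easy to control. Every 2-cell that occurs in a coherence axiom is a bimodule generated by its point. There is at most one point-preserving map out of such a bimodule, so the axioms hold as soon as the data exist.

For indecomposable exact modules $\CM,\CN$ over a finite tensor category, write the category of module functors $\CM\to\CN$ as $\Lambda$-mod for a finite-dimensional $k$-algebra $\Lambda$. We show that cospans from $Z(\CM)$ to $Z(\CN)$ correspond to $k$-algebra homomorphisms $\Lambda\to T$, and that $Z(F)$ corresponds to $\Lambda\to\End_k(F)$. By Wedderburn's theorem, the cospans $Z(F)$ with $F\neq0$ are therefore exactly the simple ones.

\subsection{Relation to earlier work}

The closest work is that of Kong, Yuan and Zheng \cite{KYZ}, which builds on \cite{KZ}. They construct a center functor between 1-categories for simple exact algebras in multi-tensor categories, and they let the tensor category vary. Our Proposition \ref{prop:horizontal} is essentially their fusion formula. For multi-fusion categories in characteristic zero, they prove that their functor is an equivalence and sketch a 3-categorical version \cite[Sect.\,5.2]{KYZ}. We keep $\CC$ fixed. What is new here is the lax 3-functor for arbitrary $\CC$, the necessity of exactness, and the description of the image on all levels without semisimplicity.

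Fuchs and Schweigert \cite{FS} studied the objects $[F,G]$ and their two compositions over finite tensor categories; see also \cite{JY}. Shimizu and Yadav \cite{SY}, using an argument of Ostrik and Utiralova \cite{OU}, proved that full centers give a bijection between indecomposable exact modules and Lagrangian algebras, and that module equivalences match algebra isomorphisms. Theorem \ref{thm:equiv} extends this to non-invertible functors and to natural transformations. Like these two papers, we use the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras are exact.

The idea of lifting coherence isomorphisms from algebra maps to bimodules is the method of companions of Garner and Gurski \cite{GG} and of Hansen and Shulman \cite{HS}. We give a direct version which allows lax functors. The tricategory $\CALG$ is a relative of the higher Morita categories of \cite{JFS}.

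\bigskip
The paper is organized as follows. Section \ref{sec:hom} fixes notation for internal homs. Section \ref{sec:tricat} constructs the tricategory, and Section \ref{sec:lax} the lax 3-functor. Section \ref{sec:finite} treats finite tensor categories, and Section \ref{sec:lag} identifies the image. The higher-categorical definitions are collected in the appendix.

\section{Module categories and the monoidal center}\label{sec:hom}

In this section we recall the internal homs between module functors and record the properties of their horizontal composition.

\begin{conv}\label{conv}
We suppress associators. Morphisms in a braided monoidal category are written as formulas in which each letter stands for one tensor factor. A dot denotes a multiplication, an action or a composition, and morphisms out of $\one$ are written as constants.

If the letters occur in different orders on the two sides of an equation, we write $\doteq$. This means that the left side equals the right side precomposed with the positive permutation braid that reorders the letters. That braid is made of braidings $c$, without inverses, and any two strands cross at most once. For example, $x\cdot a\doteq a\cdot x$ says that the right action of $A$ on $X$ is the left action precomposed with $c_{X,A}$. The relation $\doteq$ is not symmetric. Since a positive permutation braid is determined by its permutation, such equations can be chained as long as no pair of letters is transposed twice.
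\end{conv}

\subsection{Internal homs between module functors}

Let $\CC$ be a monoidal category. Objects of $\CZ(\CC)$ carry half-braidings $Z\otimes-\to-\otimes Z$, and $c_{Y,Z}$ is the half-braiding of $Y$. For a left $\CC$-module $\CM$, the half-braiding makes $\alpha_\CM(Z)=Z\ast-$ a module endofunctor of $\CM$. The category $\Fun_\CC(\CM,\CN)$ of module functors is a $\CZ(\CC)$-module via $Z\ast F=\alpha_\CN(Z)F$. The module structure of $F$ gives an isomorphism
\[
 \zeta:F\alpha_\CM(Z)\longrightarrow Z\ast F,
\]
natural in $Z$ and $F$ \cite[Lem.\,3.4]{DKR}.

The internal hom $[F,F']$, if it exists, represents $Z\mapsto\Hom(Z\ast F,F')$. It comes with an evaluation $\ev:[F,F']\ast F\to F'$. Morphisms $\one\to[F,F']$ are the module natural transformations $F\to F'$. Internal homs have an associative unital composition $x'\otimes x\mapsto x'\cdot x$. We put $Z(F)=[F,F]$ and $Z(\CM)=Z(\id_\CM)$.

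Let $F,F':\CL\to\CM$ and $G,G':\CM\to\CN$ be module functors, and assume that the internal homs below exist. There are whiskering morphisms
\[
 [F,F']\to[GF,GF'],\ \ x\mapsto Gx,\qquad [G,G']\to[GF,G'F],\ \ y\mapsto yF .
\]
They preserve compositions and units, extend the whiskering of natural transformations, and satisfy $H(Gx)=(HG)x$, $(Hy)F=H(yF)$ and $(wG)F=w(GF)$ \cite[Lem.\,2.10--2.12 and 3.6]{DKR}. By \cite[Prop.\,3.7]{DKR},
\begin{equation}\label{eq:comm}
 yF'\cdot Gx\ \doteq\ G'x\cdot yF .
\end{equation}
Taking one pair of functors to be identities shows that $Z(\CM)$ is commutative, and that for $y\in[G,G']$, $a\in Z(\CM)$ and $b\in Z(\CN)$,
\begin{equation}\label{eq:central-hom}
 y\cdot Ga\doteq G'a\cdot y,\qquad bG'\cdot y\doteq y\cdot bG .
\end{equation}

\subsection{Horizontal composition}

Define $[F,F']\otimes[G,G']\to[GF,G'F']$ by $x\star y=G'x\cdot yF$.

\begin{lemma}\label{lem:star}
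(i) $(x'\star y')\cdot(x\star y)\doteq(x'\cdot x)\star(y'\cdot y)$.

(ii) $(x\star y)\star w=x\star(y\star w)$.

(iii) For $z\in Z(\CM)$ one has $x\star z=x\cdot zF$ and $z\star y=G'z\cdot y$. Moreover $x\star\id_G=Gx$ and $\id_F\star y=yF$. For natural transformations, $\phi\star\psi$ is the usual horizontal composite.
\end{lemma}

\begin{proof}
For $x'\in[F',F'']$ and $y'\in[G',G'']$, equation \eqref{eq:comm} gives
\[
 G''x'\cdot y'F'\cdot G'x\cdot yF\ \doteq\ G''x'\cdot G''x\cdot y'F\cdot yF,
\]
which is (i). For $w\in[H,H']$, both sides of (ii) equal $H'G'x\cdot H'yF\cdot wGF$. Part (iii) is the definition of $\star$.
\end{proof}

\section{The tricategory of commutative algebras}\label{sec:tricat}

In this section we construct $\CALG(\CZ)$. We work throughout under the following assumption, which is \cite[Ass.\,4.1]{DKR}.

\begin{ass}\label{ass}
$\CZ$ is a braided monoidal category with reflexive coequalizers, and the tensor product preserves them in each variable.
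\end{ass}

Relative tensor products then exist. An iterated relative tensor product is an epimorphic image of the ordinary tensor product, and we specify and compare morphisms out of it on the latter.

\subsection{Cospans and 2-diagrams}

Let $A$ and $B$ be commutative algebras in $\CZ$. For an object $X$ on which both algebras act from both sides, consider the conditions
\begin{equation}\label{eq:central}
 x\cdot a\doteq a\cdot x,\qquad b\cdot x\doteq x\cdot b\qquad(a\in A,\ b\in B).
\end{equation}

\begin{defn}
A \emph{cospan} from $A$ to $B$ is an algebra $T$ with algebra maps $A\to T\leftarrow B$, its \emph{legs}, such that $T$ satisfies \eqref{eq:central}. A \emph{morphism of cospans} is an algebra map compatible with the legs. A \emph{2-diagram} $S\to T$ is a $T$-$S$-bimodule $X$ satisfying \eqref{eq:central}, together with a \emph{point} $p:\one\to X$. A \emph{3-cell} is a bimodule map that preserves points.
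\end{defn}

In \cite[Def.\,4.12]{DKR} a 2-diagram carries a right module map $S\to X$ and a left module map $T\to X$ that agree on $A$ and on $B$. Such maps have the form $s\mapsto p\cdot s$ and $t\mapsto t\cdot p'$. By \eqref{eq:central} they agree on $A$ and $B$ if and only if $p=p'$. So the two definitions are the same.

We use two results of \cite[Prop.\,4.15 and 4.18]{DKR}. First, cospans, 2-diagrams and 3-cells form a bicategory $\Cosp(A,B)$. The composite of $X:S\to T$ and $X':T\to U$ is $X'\otimes_TX$ with point $p\otimes p$. Second, the tensor product over $B$ is a non-lax 2-functor
\[
 \Coco:\Cosp(A,B)\times\Cosp(B,C)\longrightarrow\Cosp(A,C).
\]
The legs of $S\otimes_BT$ are $a\mapsto a\otimes1$ and $c\mapsto1\otimes c$, and the point of $X\otimes_BY$ is $p\otimes p$. The multiplication of $S\otimes_BT$, its actions on $X\otimes_BY$, and the invertible composition constraint $\beta$ of $\Coco$ are all induced by the shuffle
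\begin{equation}\label{eq:shuffle}
 1\otimes c_{Y',X}\otimes1:\ X'\otimes Y'\otimes X\otimes Y\longrightarrow X'\otimes X\otimes Y'\otimes Y .
\end{equation}

Call a 2-diagram $X:S\to T$ \emph{tight} if the morphism $T\to X$, $t\mapsto t\cdot p$, is invertible. In that case define $\tau_X:S\to T$ by $p\cdot s=\tau_X(s)\cdot p$. A morphism of cospans $f:S\to T$ gives a tight 2-diagram $\langle f\rangle$ with $\tau_{\langle f\rangle}=f$. It is $T$ with point $1$ and with $S$ acting through $f$.

\begin{lemma}\label{lem:tight}
(i) There is at most one 3-cell from a tight 2-diagram to any given 2-diagram.

(ii) If $X$ is tight, then $\tau_X$ is a morphism of cospans and $X\cong\langle\tau_X\rangle$.

(iii) Identity 2-diagrams are tight, and both compositions preserve tightness. One has $\tau_{X'\otimes_TX}=\tau_{X'}\tau_X$ and $\tau_{X\otimes_BY}=\tau_X\otimes_B\tau_Y$.
\end{lemma}

\begin{proof}
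(i) A 3-cell must send $t\cdot p$ to $t\cdot p$.

(ii) Write $\tau=\tau_X$. It is unital, and $\tau(s\cdot s')\cdot p=\tau(s)\cdot p\cdot s'=\tau(s)\cdot\tau(s')\cdot p$. It respects the legs by \eqref{eq:central} with $x=p$. The morphism $t\mapsto t\cdot p$ is an invertible 3-cell $\langle\tau\rangle\to X$.

(iii) The identity 2-diagram is $\langle\id\rangle$. The map $u\otimes t\mapsto u\cdot g(t)$ is an invertible 3-cell $\langle g\rangle\otimes_T\langle f\rangle\to\langle gf\rangle$. Finally, $\langle f\rangle\otimes_B\langle f'\rangle=\langle f\otimes_Bf'\rangle$.
\end{proof}

\subsection{Tight transformations}

Let $\mathbf B$ be a bicategory, and let $P,Q:\mathbf B\to\Cosp(A,B)$ be lax 2-functors with composition constraints $P_2$ and $Q_2$.

\begin{defn}
A \emph{tight transformation} $\theta:P\to Q$ consists of a morphism of cospans $\theta_i:Pi\to Qi$ for each object $i$, and a point-preserving morphism $\theta_u:Pu\to Qu$ in $\CZ$ for each 1-cell $u:i\to j$, natural in $u$. They must satisfy
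\begin{align}
 \theta_u(t\cdot x\cdot s)&=\theta_j(t)\cdot\theta_u(x)\cdot\theta_i(s),\tag{T1}\\
 \theta_{vu}(P_2(x'\otimes x))&=Q_2(\theta_v(x')\otimes\theta_u(x)).\tag{T2}
\end{align}
A lax transformation $\sigma:P\to Q$, with components $\sigma_i$ and $\sigma_u:\sigma_j\otimes_{Pj}Pu\to Qu\otimes_{Qi}\sigma_i$, \emph{realizes} $\theta$ if each $\sigma_i$ is tight with $\tau_{\sigma_i}=\theta_i$, and
\begin{equation}\label{eq:realize}
 \sigma_u(p\otimes x)=\theta_u(x)\otimes p .
\end{equation}
\end{defn}

Tight transformations compose componentwise and can be precomposed with lax 2-functors. By naturality of \eqref{eq:shuffle}, two of them give a tight transformation $\theta\otimes_B\theta':\Coco(P\times P')\to\Coco(Q\times Q')$.

\begin{lemma}\label{lem:realize}
(i) Every tight transformation $\theta$ has a realization $\hat\theta$.

(ii) Identities realize identities. If $\sigma,\sigma'$ realize $\theta,\theta'$, then $\sigma'\sigma$ realizes $\theta'\theta$ and $\Coco(\sigma\times\sigma')$ realizes $\theta\otimes_B\theta'$, whenever these are defined. Realization is preserved by precomposition with lax 2-functors.

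(iii) Between two realizations of the same $\theta$ there is exactly one modification, and it is invertible.

(iv) If all components of $\theta$ are invertible, then $\hat\theta$ is pseudonatural and is part of an adjoint equivalence, with inverse $\widehat{\theta^{-1}}$.
\end{lemma}

\begin{proof}
We use the following observation. If $W$ is tight, a left module map out of $W\otimes_TX$ is determined by its values on $p\otimes x$.

(i) Put $\hat\theta_i=\langle\theta_i\rangle$ and $\hat\theta_u(q\otimes x)=q\cdot\theta_u(x)\otimes1$. By (T1) this is balanced over $Pj$ and is a bimodule map. It preserves points and is natural in $u$. The two sides of the composition axiom for a lax transformation send $1\otimes x'\otimes x$ to the two sides of (T2), tensored with $1$. Hence they agree. The unit axiom compares two 3-cells out of a tight 2-diagram, so it holds by Lemma \ref{lem:tight}(i).

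(ii) The conditions on the $\sigma_i$ follow from Lemma \ref{lem:tight}(iii). Equation \eqref{eq:realize} is immediate for identities and for precomposition. The component of $\sigma'\sigma$ at $u$ is
\[
 p\otimes p\otimes x\longmapsto p\otimes\theta_u(x)\otimes p\longmapsto\theta'_u\theta_u(x)\otimes p\otimes p .
\]
The component of $\Coco(\sigma\times\sigma')$ at $(u,u')$ is $\beta^{-1}(\sigma_u\otimes_B\sigma'_{u'})\beta$. Since the braiding with $\one$ is trivial, it sends $(p\otimes p)\otimes(x\otimes y)$ to $(\theta_u(x)\otimes\theta'_{u'}(y))\otimes(p\otimes p)$.

(iii) Let $\sigma$ and $\sigma'$ realize $\theta$. By Lemma \ref{lem:tight} there is a unique 3-cell $\Gamma_i:\sigma_i\to\sigma'_i$, and it is invertible. Both $(1\otimes\Gamma_i)\sigma_u$ and $\sigma'_u(\Gamma_j\otimes1)$ send $p\otimes x$ to $\theta_u(x)\otimes p$. So $\Gamma$ is a modification.

(iv) As $\theta_j$ is invertible, $x\mapsto1\otimes x$ identifies $Pu$ with the source of $\hat\theta_u$. The target is $Qu$, and $\hat\theta_u$ becomes the isomorphism $\theta_u$. The unit and counit exist by (ii) and (iii). The triangle identities hold by the uniqueness in (iii).
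\end{proof}

\subsection{The tricategory $\CALG(\CZ)$}

We give the data in the order of Appendix \ref{app:tricat}.
\begin{enumerate}
\item The objects are the commutative algebras in $\CZ$, and the hom-bicategories are the $\Cosp(A,B)$.
\item The composition is $\Coco$. The unit at $A$ is the cospan $A\xrightarrow{\id}A\xleftarrow{\id}A$ with its identity 2-diagram.
\item The associator and unitors are $\hat{\mathsf a}$, $\hat{\mathsf l}$ and $\hat{\mathsf r}$. Here $\mathsf a$, $\mathsf l$, $\mathsf r$ are given, both on cospans and on 2-diagrams, by the canonical isomorphisms
\[
 \mathsf a:(X\otimes_BY)\otimes_CW\to X\otimes_B(Y\otimes_CW),\qquad \mathsf l:A\otimes_AX\to X,\qquad \mathsf r:X\otimes_BB\to X .
\]
\end{enumerate}

\begin{lemma}
$\mathsf a$, $\mathsf l$ and $\mathsf r$ are tight transformations with invertible components.
\end{lemma}

\begin{proof}
They are natural and preserve units, legs and points. It remains to check multiplicativity on cospans, (T1) and (T2).

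The isomorphism $\mathsf a$ is induced by the identity of $X\otimes Y\otimes W$. For each bracketing, the multiplications, actions and composition constraints are induced by a braid
\[
 X'\otimes Y'\otimes W'\otimes X\otimes Y\otimes W\longrightarrow X'\otimes X\otimes Y'\otimes Y\otimes W'\otimes W .
\]
It is $c_{W',X\otimes Y}$ followed by $c_{Y',X}$ for the first bracketing, and $c_{Y'\otimes W',X}$ followed by $c_{W',Y}$ for the second. These are the same positive permutation braid.

For $\mathsf l$ and $\mathsf r$, condition \eqref{eq:central} gives the following equations in $X'\otimes_TX$:
\[
 (a'\cdot x')\otimes(a\cdot x)\doteq a'\cdot a\cdot(x'\otimes x),\qquad
 (x'\cdot b')\otimes(x\cdot b)\doteq(x'\otimes x)\cdot b'\cdot b .
\]
They are (T2). Taking one or both of $X,X'$ to be identity 2-diagrams gives (T1) and multiplicativity.
\end{proof}

\begin{thm}\label{thm:tricat}
Under Assumption \ref{ass}, the data above extend, by unique modifications, to a tricategory $\CALG(\CZ)$. Identifying isomorphic 2-diagrams gives the bicategory $\underline{\CALG}(\CZ)$ of \cite{DKR}.
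\end{thm}

\begin{proof}
By Lemma \ref{lem:realize}(iv), $\hat{\mathsf a}$, $\hat{\mathsf l}$ and $\hat{\mathsf r}$ are adjoint equivalences. The following equalities of tight transformations hold:
\[
 (1\otimes\mathsf a)\,\mathsf a\,(\mathsf a\otimes1)=\mathsf a\,\mathsf a,\qquad
 (1\otimes\mathsf l)\,\mathsf a=\mathsf r\otimes1,\qquad
 \mathsf l\,\mathsf a=\mathsf l\otimes1,\qquad
 (1\otimes\mathsf r)\,\mathsf a=\mathsf r .
\]
In the first, both sides are induced by the identity of the ordinary tensor product. The second is the relation $x\otimes b\cdot y=x\cdot b\otimes y$. The last two say that $A$ and $C$ act on $X\otimes_BY$ through the outer factors.

By Lemma \ref{lem:realize}(ii) and (iii), these equalities give unique invertible modifications $\pi,\mu,\lambda,\rho$. Each of the three tricategory axioms equates two 3-cells whose common source is tight, by Lemma \ref{lem:tight}(iii). So the axioms hold by Lemma \ref{lem:tight}(i). The last statement is a comparison with the data in \cite[Sect.\,4.6]{DKR}.
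\end{proof}

\section{The full center as a lax 3-functor}\label{sec:lax}

In this section $\CC$ is a monoidal category such that $\CZ(\CC)$ satisfies Assumption \ref{ass}. Let $\BM$ be a sub-2-category of the strict 2-category $\Mod(\CC)$ of $\CC$-modules, such that $[F,G]$ exists for all parallel 1-cells $F,G$ of $\BM$. We regard $\BM$ as a strict 3-category with only identity 3-cells.

The legs of the cospan $Z(F)$ in \eqref{eq:Z} are $a\mapsto Fa$ and $b\mapsto bF$. By \eqref{eq:central-hom}, $Z(F)$ is a cospan and $([F,G],\phi)$ is a 2-diagram. Composition induces 3-cells
\begin{equation}\label{eq:C}
 \comp:[G,H]\otimes_{Z(G)}[F,G]\longrightarrow[F,H].
\end{equation}
As composition is associative and unital, we obtain lax 2-functors
\[
 \BZ_{\CM,\CN}:\BM(\CM,\CN)\longrightarrow\Cosp(Z(\CM),Z(\CN))
\]
with identity unit constraints \cite[Prop.\,5.3]{DKR}.

For $F,F':\CL\to\CM$ and $G,G':\CM\to\CN$, Lemma \ref{lem:star}(ii) and (iii) give $(x\cdot zF)\star y=x\star(G'z\cdot y)$. Hence $\star$ descends to a morphism
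\begin{equation}\label{eq:n}
 n_{F,F',G,G'}:[F,F']\otimes_{Z(\CM)}[G,G']\longrightarrow[GF,G'F'] .
\end{equation}
As in \cite{DKR}, we write $m_{F,G}=n_{F,F,G,G}$.

\begin{lemma}
The morphisms $\theta_{(F,G)}=m_{F,G}$ and $\theta_{(\phi,\psi)}=n_{F,F',G,G'}$ form a tight transformation
\[
 \theta:\Coco\circ(\BZ_{\CL,\CM}\times\BZ_{\CM,\CN})\longrightarrow\BZ_{\CL,\CN}\circ(\text{composition}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:star}(iii), $m$ preserves units and legs and $n$ preserves points. The composition constraint of the source of $\theta$ is $(\comp\otimes_{Z(\CM)}\comp)\beta$, so (T2) is Lemma \ref{lem:star}(i). Multiplicativity of $m$ and (T1) are the special cases of that identity in which some of the functors coincide.
\end{proof}

The realization $\hat\theta$ is the transformation $\mathbf m$ of \cite[Prop.\,5.10]{DKR}. We can now prove \cite[Conj.\,5.17]{DKR}.

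\begin{thm}\label{thm:lax}
The assignment \eqref{eq:Z}, with $\chi=\hat\theta$ and $\iota$ the identity, extends by unique modifications to a lax 3-functor
\[
 \BZ:\BM\longrightarrow\CALG(\CZ(\CC)).
\]
If all morphisms \eqref{eq:C} and \eqref{eq:n} are invertible, it is a non-lax 3-functor.
\end{thm}

\begin{proof}
The cospan $Z(\id_\CM)$ is the unit at $Z(\CM)$, so $\iota$ can be taken to be the identity. By Lemma \ref{lem:star}(ii) and (iii), we have equalities of tight transformations
\[
 \theta\,(\theta\otimes1)=\theta\,(1\otimes\theta)\,\mathsf a,\qquad
 \theta_{(\id,-)}=\mathsf l,\qquad\theta_{(-,\id)}=\mathsf r .
\]
By Lemma \ref{lem:realize}(ii) and (iii), they give unique invertible modifications $\omega$, $\gamma$ and $\delta$ as in Appendix \ref{app:lax}. Each of the two axioms equates 3-cells out of a 2-diagram built from components of $\chi$ and $\iota$. This 2-diagram is tight, so the axioms hold by Lemma \ref{lem:tight}(i). The last claim follows from Lemma \ref{lem:realize}(iv).
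\end{proof}

\begin{rema}\label{rem:scalars}
Suppose that everything is linear over a field $k$. Let $\widehat\BM$ be the strict 3-category with the same objects, 1-cells and 2-cells as $\BM$, in which a 3-cell $\phi\to\phi'$ is a scalar $\kappa\in k$ with $\phi'=\kappa\phi$. All three compositions multiply the scalars. Send $\kappa$ to the 3-cell
\[
 \kappa\,\id:([F,G],\phi)\longrightarrow([F,G],\phi').
\]
The morphisms $\comp$ and $n$ are natural for these 3-cells, by bilinearity. So Theorem \ref{thm:lax} holds for $\widehat\BM$ with the same proof.
\end{rema}

\section{Finite tensor categories}\label{sec:finite}

From now on $\CC$ is a finite tensor category over an algebraically closed field $k$, and $\CZ=\CZ(\CC)$. All functors are $k$-linear. The aim of this section is to decide when \eqref{eq:C} and \eqref{eq:n} are invertible.

\subsection{Exact module categories}

A $\CC$-module $\CM$ is \emph{finite} if it is a finite abelian category and the action is bilinear and right exact in each variable. It is \emph{exact} if in addition $P\ast M$ is projective for all projective $P\in\CC$ and all $M\in\CM$. Indecomposable modules are non-zero by convention. An algebra is \emph{simple} if it is non-zero and has no non-zero proper two-sided ideal. We write $\Rex_\CC(\CM,\CN)$ for the category of right exact module functors, and $\CE_\CM=\Rex_\CC(\CM,\CM)$, with composition as tensor product. We use the following known results.

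\begin{itemize}
\item[(F1)] Every finite $\CC$-module is equivalent to the category $\CC_D$ of right modules over an algebra $D\in\CC$, and $\Rex_\CC(\CC_D,\CC_{D'})$ is the finite category of $D$-$D'$-bimodules. Adjoints of module functors are module functors \cite{DSS}, \cite[Sect.\,7.11]{EGNO}.

\item[(F2)] $\CC_D$ is indecomposable and exact if and only if $D$ is simple \cite[Thm.\,7.1]{CSZ}.

\item[(F3)] Let $\CM$ be indecomposable and exact. Every module functor out of $\CM$ is exact, and it is faithful unless it is zero. The category $\CE_\CM$ is a finite tensor category \cite{EO}, \cite[Sect.\,7.6 and 7.12]{EGNO}.

\item[(F4)] For such $\CM$, the half-braidings $\zeta^{-1}$ lift $\alpha_\CM$ to a monoidal equivalence $\tilde\alpha_\CM:\CZ\to\CZ(\CE_\CM)$ \cite{Sch,EO}. The forgetful functor from the center of a finite tensor category is surjective, and so has an exact faithful right adjoint \cite[Cor.\,7.13.11, Thm.\,6.1.16]{EGNO}. Thus the right adjoint $R_\CM$ of $\alpha_\CM$ is exact and faithful. Note that $R_\CM(\id_\CM)=Z(\CM)$.

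\item[(F5)] Let $\CM,\CN$ be indecomposable and exact. Then $\CF=\Rex_\CC(\CM,\CN)$ is an indecomposable exact left $\CE_\CN$-module, and $X\mapsto-\circ X$ is an equivalence of categories $\CE_\CM\to\Rex_{\CE_\CN}(\CF,\CF)$. This is Morita duality, \cite[Thm.\,3.31]{EO} and \cite[Thm.\,7.12.16]{EGNO}, the latter after passing to adjoint functors.

\item[(F6)] Let $\CP$ be an indecomposable exact module over a finite tensor category $\CD$, and let $\Rex(\CP)$ be its category of right exact linear endofunctors. The action functor $\CD\to\Rex(\CP)$ has an exact faithful right adjoint. Its value at $\id_\CP$, with the counit, is the object of $\CD$ underlying the full center of $\CP$, with the evaluation \cite[Sect.\,3]{Sh}; see also \cite{FS}.
\end{itemize}

Let $\Mod^f(\CC)$ be the 2-category of finite modules, right exact module functors and module natural transformations. A right exact functor between finite categories has a right adjoint, so by (F1) all internal homs exist. The finite tensor category $\CZ$ satisfies Assumption \ref{ass}. Thus Theorem \ref{thm:lax} applies to $\Mod^f(\CC)$.

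Let $\Mod^\ex(\CC)$ consist of the indecomposable exact modules, the non-zero module functors, and all module natural transformations between these. By (F3) it is a sub-2-category.

The next lemma is a standard monadicity argument; compare \cite[Prop.\,6.1]{BN}.

\begin{lemma}\label{lem:monadic}
Let $\CD$ be a finite category with a monoidal structure that is right exact in each variable. Let $\varrho:\CZ\to\CD$ be a monoidal functor with an exact faithful right adjoint $\Psi$, and put $\Omega=\Psi(\one)$. Then:

(i) the canonical morphism $Z\otimes\Psi(Y)\to\Psi(\varrho(Z)\otimes Y)$ is invertible;

(ii) $\Psi$ is an equivalence from $\CD$ to the category $\CZ_\Omega$ of right $\Omega$-modules;

(iii) the lax monoidal structure of $\Psi$ induces isomorphisms $\Psi(X)\otimes_\Omega\Psi(Y)\to\Psi(X\otimes Y)$.
\end{lemma}

\begin{proof}
Since $Z$ has duals, both objects in (i) represent $W\mapsto\Hom(\varrho(Z^*\otimes W),Y)$. So the monad $\Psi\varrho$ is $-\otimes\Omega$, and (ii) is Beck's theorem. Both sides of (iii) are right exact in $X$. The counit is an epimorphism because $\Psi$ is faithful, so each $X$ is the cokernel of a morphism $\varrho(Z_1)\to\varrho(Z_0)$. For $X=\varrho(Z)$, statement (iii) reduces to (i).
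\end{proof}

\subsection{Compatibility with composition}

The following proposition is essentially the fusion formula of \cite{KYZ}. The proof adapts that of \cite[Lem.\,7.9]{DKR}.

\begin{prop}\label{prop:horizontal}
Let $\CM$ be indecomposable and exact, and let $\CL,\CN$ be any finite modules. Then $n_{F,F',G,G'}$ is invertible for all right exact $F,F':\CL\to\CM$ and $G,G':\CM\to\CN$.
\end{prop}

\begin{proof}
Write $\CE,\alpha,R$ for $\CE_\CM,\alpha_\CM,R_\CM$. Let $X\in\CE$ be the internal hom from $F$ to $F'$ for the action of $\CE$ on $\Rex_\CC(\CL,\CM)$, with evaluation $e:XF\to F'$. Let $G^R$ be the right adjoint of $G$, and put $Y=G^RG'$. By (F3), $Y$ lies in $\CE$. The counit gives $e':GY\to G'$. For $W\in\CE$ we have $\Hom(GW,G')\cong\Hom(W,Y)$ and
\[
 \Hom(GWF,G'F')\cong\Hom(WF,YF')\cong\Hom(W,YX).
\]
The last step uses that $Y$ has duals \cite[Lem.\,2.7]{DKR}. The universal morphism $GYXF\to G'F'$ is the horizontal composite of $e'$ and $e$. Taking $W=\alpha(Z)$ and using $\zeta$, we find
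\[
 [F,F']=R(X),\qquad[G,G']=R(Y),\qquad[GF,G'F']=R(YX).
\]

The lax monoidal structure $R(Y)\otimes R(X)\to R(YX)$ is adjoint to the product of the two counits. Under the identifications above, it is therefore adjoint to
\[
 R(Y)\ast R(X)\ast GF\cong R(Y)\ast G(R(X)\ast F)\xrightarrow{1\ast G\,\ev}R(Y)\ast GF'\xrightarrow{\ev\,F'}G'F' .
\]
That is, it is $y\otimes x\mapsto yF'\cdot Gx$. In the same way, $z\in R(\id)=Z(\CM)$ acts on $R(Y)$ from the right by $y\cdot Gz$, and on $R(X)$ from the left by $zF'\cdot x$. By Lemma \ref{lem:monadic}(iii), the map $y\otimes x\mapsto yF'\cdot Gx$ is thus a coequalizer of the pair
\[
 y\otimes z\otimes x\longmapsto(y\cdot Gz)\otimes x,\qquad y\otimes z\otimes x\longmapsto y\otimes(zF'\cdot x).
\]

Compose this pair with $c_{R(Y),R(X)}$. By \eqref{eq:central-hom}, the results are $x\otimes(G'z\cdot y)$ and $(x\cdot zF)\otimes y$, each precomposed with the positive permutation braid that reverses the three letters. This braid is invertible. So $c_{R(Y),R(X)}$ identifies the coequalizer with $[F,F']\otimes_{Z(\CM)}[G,G']$. By \eqref{eq:comm}, the resulting isomorphism to $[GF,G'F']$ is $n_{F,F',G,G'}$.
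\end{proof}

\subsection{Cospans between full centers}

In this subsection $\CM$ and $\CN$ are indecomposable and exact. We put
\[
 A=Z(\CM),\qquad B=Z(\CN),\qquad\CF=\Rex_\CC(\CM,\CN).
\]
The action functor $\varrho:\CZ\to\Rex(\CF)$ is $\alpha_\CN$ followed by the action functor of $\CE_\CN$. Let $\Psi'$ be the right adjoint of the latter. By (F4), (F5) and (F6), the right adjoint $\Psi=R_\CN\Psi'$ of $\varrho$ is exact and faithful. Put $\Omega=\Psi(\id_\CF)$.

For $\Theta\in\Rex(\CF)$, a morphism $Z\to\Psi(\Theta)$ is a natural transformation $Z\ast-\to\Theta$. Hence the components of the counit give a jointly monic family
\[
 \pi_F:\Psi(\Theta)\longrightarrow[F,\Theta F],\qquad F\in\CF .
\]
The lax monoidal structure of $\Psi$ is adjoint to the product of counits. So for $w,w'\in\Omega$ and $x\in\Psi(\Theta)$,
\begin{equation}\label{eq:pi}
 \pi_F(w'\cdot x\cdot w)=\pi_{\Theta F}(w')\cdot\pi_F(x)\cdot\pi_F(w),
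\end{equation}
and the $\pi_F:\Omega\to Z(F)$ are algebra maps.

The legs of $Z(F)$ correspond to the actions
\[
 a_F:A\ast F\cong F\alpha_\CM(A)\xrightarrow{F\,\ev}F,\qquad b_F:B\ast F\xrightarrow{\ev\,F}F .
\]
These are natural in $F$. They therefore define algebra maps $A\to\Omega\leftarrow B$ whose composites with $\pi_F$ are the legs of $Z(F)$. By \eqref{eq:pi} and \eqref{eq:central-hom}, every $\Psi(\Theta)$ satisfies \eqref{eq:central}. In particular, $\Omega$ is a cospan.

\begin{lemma}\label{lem:Omega}
The morphism $A\otimes B\to\Omega$, $a\otimes b\mapsto a\cdot b$, is invertible.
\end{lemma}

\begin{proof}
For $Z\in\CZ$, the object $\tilde\alpha_\CN(Z)$ acts on $\CF$ as the $\CE_\CN$-module functor $F\mapsto Z\ast F$. The isomorphisms $\zeta$ identify it with $F\mapsto F\alpha_\CM(Z)$. They respect the $\CE_\CN$-module structures, because the module structure of a composite $XF$ is the composite of those of $X$ and $F$. By (F5), the module natural transformations from this functor to $\id_\CF$ are therefore given by
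\[
 \Hom(\alpha_\CM(Z),\id_\CM)\cong\Hom(Z,A).
\]
Since $\tilde\alpha_\CN$ is an equivalence, $\tilde\alpha_\CN(A)$ is the full center of the $\CE_\CN$-module $\CF$, with evaluation $(a_F)_F$. By (F6), $\Psi'(\id_\CF)=\alpha_\CN(A)$ with counit $(a_F)_F$. Lemma \ref{lem:monadic}(i) for $\alpha_\CN$ now gives an isomorphism
\[
 A\otimes B=A\otimes R_\CN(\id_\CN)\longrightarrow R_\CN\alpha_\CN(A)=\Omega .
\]
It corresponds to the natural transformation $A\ast B\ast F\xrightarrow{1\ast b_F}A\ast F\xrightarrow{a_F}F$, so it is the morphism in the statement.
\end{proof}

Choose a finite-dimensional $k$-algebra $\Lambda$ and identify $\CF$ with the category of finite-dimensional left $\Lambda$-modules. Let $\Alg_\Lambda$ be the following bicategory.
\begin{itemize}
\item Objects are finite-dimensional $k$-algebras $T$ with an algebra map $\Lambda\to T$.
\item A 1-cell $S\to T$ is a finite-dimensional $T$-$S$-bimodule with an element $p$ that commutes with $\Lambda$. Composition is the relative tensor product.
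\item 2-cells are bimodule maps that preserve $p$.
\end{itemize}

\begin{thm}\label{thm:cosp}
$\Psi$ induces a biequivalence $\Alg_\Lambda\to\Cosp(Z(\CM),Z(\CN))$ with the following properties.

(i) It comes from an equivalence between algebras under $\Lambda$, with algebra maps, and cospans, with morphisms of cospans. It preserves the lattices of ideals and of sub-bimodules.

(ii) It takes $\End_k(F)$ to $Z(F)$, the pointed bimodule $(\Hom_k(F,G),\phi)$ to $([F,G],\phi)$, and composition of linear maps to $\comp$.
\end{thm}

\begin{proof}
Let $\CB$ be the full subcategory of $\Omega$-bimodules in $\CZ$ that satisfy \eqref{eq:central}. We have seen that $\Psi$ takes values in $\CB$. For an object of $\CB$, the left actions of $A$ and $B$ are determined by the right actions and the braiding. By Lemma \ref{lem:Omega} they determine the left action of $\Omega$. So the forgetful functor $\CB\to\CZ_\Omega$ is fully faithful. By Lemma \ref{lem:monadic}(ii) and (iii), $\CB$ is closed under $\otimes_\Omega$ and
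\begin{equation}\label{eq:equiv}
 \Psi:\Rex(\CF)\longrightarrow(\CB,\otimes_\Omega)
\end{equation}
is a monoidal equivalence. By the Eilenberg--Watts theorem, its source is the monoidal category of finite-dimensional $\Lambda$-bimodules.

In any cospan $T$ we have $(a\cdot b)\cdot(a'\cdot b')\doteq(a\cdot a')\cdot(b\cdot b')$. By Lemma \ref{lem:Omega}, there is thus a unique morphism of cospans $\Omega\to T$. It follows that cospans are the same as algebras in $\CB$, and that the bimodules underlying 2-diagrams are the same as bimodules in $\CB$. A point $\one\to X$ is the same as a right $\Omega$-module map $\Omega\to X$, that is, a morphism from the unit object of $\CB$ to $X$. Relative tensor products are computed by the same coequalizers in $\CB$ and in $\CZ$.

So $\Cosp(A,B)$ is the bicategory of algebras and pointed bimodules in $\CB$. The same construction applied to $\Lambda$-bimodules gives $\Alg_\Lambda$. Hence \eqref{eq:equiv} induces the biequivalence. Condition \eqref{eq:central} passes to sub-bimodules, which completes the proof of (i).

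For the action of $\Lambda$-bimodules on $\CF$, the internal hom from $F$ to $G$ is $\Hom_k(F,G)$, with the usual composition. Therefore
\[
 \Hom(Z\ast F,G)\cong\Hom(\varrho(Z),\Hom_k(F,G))\cong\Hom(Z,\Psi\Hom_k(F,G)),
\]
so $[F,G]=\Psi\Hom_k(F,G)$. The two compositions agree, since both are adjoint to the iterated evaluation. The unit $\Omega\to\Psi\End_k(F)$ is $\pi_F$, so the legs agree as well. The same adjunction with $Z=\one$ matches the points. This proves (ii).
\end{proof}

\begin{rema}
An equivalence of the form \eqref{eq:equiv} is to be expected from the formula of Kong and Zheng for relative tensor products over the center \cite[Thm.\,3.1.7]{KZ}. The direct proof above also identifies the legs, the points and the compositions.
\end{rema}

\subsection{When the full center is non-lax}

\begin{thm}\label{thm:criterion}
Let $\CM$ and $\CN$ be non-zero finite $\CC$-modules.

(i) The morphism $\comp:[G,H]\otimes_{Z(G)}[F,G]\to[F,H]$ is invertible for all non-zero $F,G,H$ in $\Rex_\CC(\CM,\CN)$ if and only if both $\CM$ and $\CN$ are indecomposable and exact.

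(ii) The following are equivalent:
\begin{itemize}
\item[(a)] $\CM$ is indecomposable and exact;
\item[(b)] $n_{F,F',G,G'}$ is invertible for all 1-cells $F,F'$ into $\CM$ and $G,G'$ out of $\CM$ in $\Mod^f(\CC)$;
\item[(c)] $m_{F,G}$ is an epimorphism for all right exact module functors $F:\CC\to\CM$ and $G:\CM\to\CC$.
\end{itemize}
\end{thm}

\begin{proof}
Write $\CM=\CC_D$ and $\CN=\CC_{D'}$.

(i) Suppose both modules are indecomposable and exact. By Theorem \ref{thm:cosp}, $\comp$ corresponds to
\[
 \Hom_k(G,H)\otimes_{\End_k(G)}\Hom_k(F,G)\longrightarrow\Hom_k(F,H),
\]
which is invertible for any non-zero finite-dimensional vector space $G$.

Conversely, suppose that $D$ has a non-zero proper ideal $I$. Take the non-zero bimodules $F=H=D\otimes D'$ and $G=(D/I)\otimes D'$. The evaluation $[H,H]\ast H\to H$ is split by the unit. So if $\comp$ were an epimorphism, the composite
\[
 [G,H]\ast[H,G]\ast H\longrightarrow[G,H]\ast G\longrightarrow H
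\]
would be an epimorphism of bimodules. The ideal $I$ acts by zero on $G$, and hence on $[G,H]\ast G$, but it does not act by zero on $H$. This is a contradiction, so $D$ is simple. The same argument with $G=D\otimes(D'/I')$ shows that $D'$ is simple. Now apply (F2).

(ii) Proposition \ref{prop:horizontal} shows that (a) implies (b), and (b) contains (c). Assume (c). Let $F=-\otimes D:\CC\to\CC_D$ and let $G:\CC_D\to\CC$ be the forgetful functor. Evaluation at $\one$ identifies $\Rex_\CC(\CC,\CC)$ with $\CC$ and $GF$ with $D$. So a morphism $W\to Z(GF)$ in $\CZ$ is the same as a morphism $W\otimes D\to D$ in $\CC$. Let $I$ be a non-zero ideal of $D$. We say that such a morphism \emph{preserves} $I$ if it maps $W\otimes I$ into $I$.

The whiskering $Z(F)\to Z(GF)$ corresponds to a right $D$-module map $Z(F)\otimes D\to D$. Such a map is left multiplication by a morphism $Z(F)\to D$, so it preserves $I$. The whiskering $Z(G)\to Z(GF)$ corresponds to the component at $D$ of a natural transformation $Z(G)\ast G\to G$. It preserves $I$ by naturality for the inclusion of right modules $I\to D$. Hence their product $m_{F,G}$ preserves $I$. Since $m_{F,G}$ is an epimorphism, the evaluation $Z(GF)\otimes D\to D$ preserves $I$.

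Let $R$ be the right adjoint of the forgetful functor $\CZ\to\CC$. Then $Z(GF)=R(D\otimes D^*)$, and the evaluation is
\[
 R(D\otimes D^*)\otimes D\longrightarrow D\otimes D^*\otimes D\longrightarrow D .
\]
The first arrow is the counit tensored with $D$, and the counit is an epimorphism by (F4). So the induced morphism $D\otimes D^*\otimes I\to D/I$ vanishes. This morphism is the tensor product of $D\to D/I$ with the pairing $D^*\otimes I\to\one$. The pairing is non-zero because $I\neq0$, and so it is an epimorphism because $\one$ is simple. Thus the zero morphism onto $D/I$ is an epimorphism, and $I=D$. So $D$ is simple, and (a) follows from (F2).
\end{proof}

Combining this with Theorem \ref{thm:lax}, we obtain the following.

\begin{thm}\label{thm:nonlax}
Let $\CC$ be a finite tensor category over an algebraically closed field. The full center is a lax 3-functor $\Mod^f(\CC)\to\CALG(\CZ(\CC))$. It restricts to a non-lax 3-functor on $\Mod^\ex(\CC)$, and hence gives a non-lax 2-functor
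\[
 \Mod^\ex(\CC)\longrightarrow\underline{\CALG}(\CZ(\CC)).
\]
Conversely, suppose that it is non-lax on a sub-2-category that contains a non-zero module $\CM$, all its non-zero right exact module endofunctors, and the module natural transformations between them. Then $\CM$ is indecomposable and exact.
\end{thm}

\begin{rema}
For a fusion category the exact modules are the semisimple ones, so this contains \cite[Thm.\,7.10]{DKR}. Two restrictions that are tacit in that statement are necessary. First, the zero functor must be left out, because \eqref{eq:C} is not invertible for $G=0$ and $F=H\neq0$. Second, the ground field cannot be arbitrary. For $\CC=\Vect_{\mathbb R}$ and $\CM=\Vect_{\mathbb C}$, with $F$ and $G$ as in the proof of Theorem \ref{thm:criterion}(ii), $m_{F,G}$ is the inclusion $\mathbb C\to\End_{\mathbb R}(\mathbb C)$.
\end{rema}

\section{Lagrangian algebras}\label{sec:lag}

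In this section we describe the image of $\BZ$ on $\Mod^\ex(\CC)$ in terms of $\CZ$ alone. A \emph{Lagrangian algebra} in $\CZ$ is a simple commutative algebra $L$ with $\FP(L)^2=\FP(\CZ)$. The next lemma is part of \cite[Thm.\,A]{SY}. We include the short argument, which follows \cite[Thm.\,5.13]{OU}.

\begin{lemma}\label{lem:lag}
Up to isomorphism, the Lagrangian algebras in $\CZ$ are the full centers of the indecomposable exact $\CC$-modules.
\end{lemma}

\begin{proof}
Let $\CM$ be indecomposable and exact. By Theorem \ref{thm:cosp}, $Z(\CM)=Z(\id_\CM)$ corresponds to a matrix algebra, so it is simple. We have $\FP(\CZ)=\FP(\CC)^2$ and $\FP(\CE_\CM)=\FP(\CC)$ \cite[Sect.\,7.16]{EGNO}. As $\alpha_\CM$ is surjective, \cite[Lem.\,6.2.4]{EGNO} gives
\[
 \FP\,R_\CM(\id_\CM)=\FP(\CZ)/\FP(\CE_\CM)=\FP(\CC).
\]
So $Z(\CM)$ is Lagrangian.

Conversely, let $L$ be Lagrangian, and let $q:L\to D$ be a simple quotient of its underlying algebra in $\CC$. By (F2), $\CC_D$ is indecomposable and exact. Since $L$ is commutative and $q$ is an epimorphism, left and right multiplication by $L$ on $D$ agree up to the half-braiding of $L$. By the universal property of the full center of an algebra \cite[Sect.\,4, Thm.\,6.2]{Da}, $q$ lifts to an algebra map $L\to Z(\CC_D)$. This map is a monomorphism because $L$ is simple. It is invertible because both sides have the same Frobenius--Perron dimension.
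\end{proof}

Let $\Lag(\CZ)$ consist of the following cells of $\CALG(\CZ)$:
\begin{itemize}
\item the Lagrangian algebras;
\item the cospans between them whose algebra is simple;
\item the 2-diagrams between these whose bimodule is simple;
\item all 3-cells between such 2-diagrams.
\end{itemize}
Recall from Remark \ref{rem:scalars} the 3-category $\widehat{\Mod}{}^\ex(\CC)$, whose 3-cells are rescalings.

\begin{thm}\label{thm:equiv}
Let $\CC$ be a finite tensor category over an algebraically closed field. Then $\Lag(\CZ(\CC))$ is a sub-tricategory of $\CALG(\CZ(\CC))$, and the full center is a triequivalence
\[
 \BZ:\widehat{\Mod}{}^\ex(\CC)\longrightarrow\Lag(\CZ(\CC)).
\]
\end{thm}

\begin{proof}
Fix indecomposable exact modules $\CM,\CN$, and work in $\Alg_\Lambda$ by means of Theorem \ref{thm:cosp}.

\smallskip\noindent
\emph{1-cells.} Since $k$ is algebraically closed, the simple finite-dimensional $k$-algebras are the $\End_k(V)$ with $V\neq0$. An algebra map $\Lambda\to\End_k(V)$ is a $\Lambda$-module structure on $V$. So a cospan from $Z(\CM)$ to $Z(\CN)$ is simple if and only if it is isomorphic to $Z(F)$ for a non-zero $F$.

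\smallskip\noindent
\emph{2-cells.} For non-zero $F$ and $G$, the only simple $\End_k(G)$-$\End_k(F)$-bimodule is $\Hom_k(F,G)$. Its elements that commute with $\Lambda$ are the $\Lambda$-linear maps, that is, the module natural transformations $\phi:F\to G$. So a 2-diagram $Z(F)\to Z(G)$ is simple if and only if it is isomorphic to some $([F,G],\phi)$.

\smallskip\noindent
\emph{3-cells.} The bimodule endomorphisms of $\Hom_k(F,G)$ are the scalars. So the 3-cells from $([F,G],\phi)$ to $([F,G],\phi')$ are exactly the $\kappa\in k$ with $\phi'=\kappa\phi$.

\smallskip
By Lemma \ref{lem:lag} we may replace any Lagrangian algebra by an isomorphic full center. This changes neither the algebras, nor the bimodules, nor their relative tensor products. Then every 1-cell and 2-cell of $\Lag(\CZ)$ is isomorphic to one in the image of $\BZ$. By Theorem \ref{thm:criterion}, composites of such cells are isomorphic to cells of the form $Z(GF)$, $([F,H],\psi\phi)$ and $([GF,G'F'],\phi\star\psi)$, with all functors non-zero. These are simple. The identity cospan of a Lagrangian algebra is simple. The identity and coherence 2-cells have the form $\langle f\rangle$ for an isomorphism $f$ of simple algebras, so they are simple too. Hence $\Lag(\CZ)$ is a sub-tricategory.

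By Theorem \ref{thm:nonlax} and Remark \ref{rem:scalars}, $\BZ$ is a non-lax 3-functor into $\Lag(\CZ)$. The three steps above show that it is a biequivalence on each hom-bicategory. Finally, an algebra isomorphism $f:L\to Z(\CM)$ gives a biequivalence in $\Lag(\CZ)$, namely the cospan $Z(\CM)$ with legs $(f,\id)$. Its inverse is the cospan with legs $(\id,f)$. So by Lemma \ref{lem:lag} every object is biequivalent to one in the image.
\end{proof}

\begin{cor}
Let $\CM,\CN$ be indecomposable exact $\CC$-modules.

(i) $F\mapsto Z(F)$ is a bijection from isomorphism classes of non-zero module functors $\CM\to\CN$ to isomorphism classes of simple cospans from $Z(\CM)$ to $Z(\CN)$.

(ii) For non-zero $F,G$, two module natural transformations $F\to G$ have the same image in $\underline{\CALG}(\CZ)$ if and only if they differ by a non-zero scalar.

(iii) For non-zero $F,G$, the category of all 2-diagrams $Z(F)\to Z(G)$ is equivalent to the category of finite-dimensional vector spaces $V$ equipped with an element of $\Nat_\CC(F,G)\otimes_kV$.
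\end{cor}

\begin{proof}
(i) Surjectivity was shown above. By the Skolem--Noether theorem, an isomorphism $\End_k(F)\to\End_k(G)$ under $\Lambda$ is conjugation by a linear isomorphism $F\to G$, which must then be $\Lambda$-linear. Part (ii) is the description of the 3-cells above. For (iii), the functor $V\mapsto\Hom_k(F,G)\otimes_kV$ is an equivalence from vector spaces to $\End_k(G)$-$\End_k(F)$-bimodules. The elements that commute with $\Lambda$ form the subspace $\Hom_\Lambda(F,G)\otimes_kV$.
\end{proof}

\appendix

\section{Appendix}

\subsection{Tricategories}\label{app:tricat}

We use the conventions of \cite[App.\,A.2]{DKR} for bicategories. A \emph{non-lax 2-functor} is a lax 2-functor with invertible constraints. A \emph{lax transformation} $\sigma:P\to Q$ has 1-cells $\sigma_i:Pi\to Qi$ and 2-cells $\sigma_u:\sigma_j\circ Pu\to Qu\circ\sigma_i$. The $\sigma_u$ are natural in $u$ and satisfy one axiom for composition and one for units. If they are invertible, $\sigma$ is \emph{pseudonatural}. Lax transformations can be composed, precomposed with lax 2-functors, and postcomposed with non-lax 2-functors. No other operations on them are used in this paper.

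A \emph{tricategory} \cite{GPS}, \cite[Ch.\,4]{Gu} consists of the following data. We write the composition of 1-cells from left to right.
\begin{enumerate}
\item Objects and hom-bicategories.
\item Non-lax 2-functors $\otimes$ for composition and $I$ for units.
\item Pseudonatural adjoint equivalences $a:(f\otimes g)\otimes h\to f\otimes(g\otimes h)$, $l:I\otimes f\to f$ and $r:f\otimes I\to f$, with inverses denoted by $(-)^\bullet$.
\item Invertible modifications
\begin{align*}
 \pi&:(1\otimes a)\,a\,(a\otimes1)\Rrightarrow a\,a,&
 \mu&:(1\otimes l)\,a\,(r^\bullet\otimes1)\Rrightarrow1,\\
 \lambda&:l\otimes1\Rrightarrow l\,a,&
 \rho&:1\otimes r^\bullet\Rrightarrow a\,r^\bullet .
\end{align*}
\end{enumerate}
There are three axioms: the non-abelian 4-cocycle condition and two normalization conditions. Each equates two parallel 3-cells. Their common source is built, by the two compositions, from identity 2-cells and components of $a$, $l$, $r$ and their inverses.

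\subsection{Lax 3-functors}\label{app:lax}

Let $\mathbf S$ be a strict 3-category and $\mathbf T$ a tricategory. A \emph{lax 3-functor} $H:\mathbf S\to\mathbf T$ consists of the following data.
\begin{enumerate}
\item A map on objects.
\item Lax 2-functors between hom-bicategories, whose unit constraints are identities.
\item Lax transformations $\chi_{f,g}:Hf\otimes Hg\to H(f\otimes g)$ and $\iota:I\to H(I)$.
\item Invertible modifications
\begin{gather*}
 \omega:\chi_{f\otimes g,h}\,(\chi_{f,g}\otimes1)\Rrightarrow\chi_{f,g\otimes h}\,(1\otimes\chi_{g,h})\,a,\\
 \gamma:\chi_{I,f}\,(\iota\otimes1)\Rrightarrow l,\qquad\delta:\chi_{f,I}\,(1\otimes\iota)\Rrightarrow r .
\end{gather*}
\end{enumerate}
These satisfy the two axioms of a trihomomorphism \cite{GPS,Gu}, with the constraints of $\mathbf S$ omitted since they are identities. The first axiom equates two 3-cells
\[
 \chi\,(\chi\otimes1)\,((\chi\otimes1)\otimes1)\Rrightarrow\chi\,(1\otimes\chi)\,(1\otimes(1\otimes\chi))\,a\,a .
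\]
One is pasted from two copies of $\omega$, and the other from three copies of $\omega$ and one of $\pi$. The second axiom equates two 3-cells
\[
 \chi\,(\chi\otimes1)\,((1\otimes\iota)\otimes1)\Rrightarrow\chi\,(r\otimes1).
\]
One is given by $\delta$, and the other is pasted from $\omega$, $\gamma$ and $\mu$. Both axioms also involve the invertible constraint and naturality cells of $\mathbf T$.

Laxness is allowed in both 2 and 3, because this is what the data in \cite[Conj.\,5.17]{DKR} require. Theorem \ref{thm:criterion} shows that it cannot be avoided. We call $H$ \emph{non-lax} if the 2-functors in 2 are non-lax and $\chi,\iota$ are pseudonatural adjoint equivalences. It is then a trihomomorphism in the usual sense. It is a \emph{triequivalence} if in addition it is a biequivalence on each hom-bicategory and every object of $\mathbf T$ is biequivalent to an object in its image.

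\begin{thebibliography}{EGNO}

\bibitem[BN]{BN} A.~Brugui\`eres, S.~Natale, \emph{Exact sequences of tensor categories}, Int. Math. Res. Not. (2011) 5644--5705.

\bibitem[CSZ]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[Da]{Da} A.~Davydov, \emph{Centre of an algebra}, Adv. Math. 225 (2010) 319--348.

\bibitem[DKR]{DKR} A.~Davydov, L.~Kong, I.~Runkel, \emph{Functoriality of the center of an algebra}, Adv. Math. 285 (2015) 811--876, arXiv:1307.5956.

\bibitem[DSS]{DSS} C.~Douglas, C.~Schommer-Pries, N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. 59 (2019) 167--179.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004) 627--654.

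\bibitem[FS]{FS} J.~Fuchs, C.~Schweigert, \emph{Internal natural transformations and Frobenius algebras in the Drinfeld center}, arXiv:2008.04199.

\bibitem[GG]{GG} R.~Garner, N.~Gurski, \emph{The low-dimensional structures formed by tricategories}, Math. Proc. Cambridge Philos. Soc. 146 (2009) 551--589.

\bibitem[GPS]{GPS} R.~Gordon, A.\,J.~Power, R.~Street, \emph{Coherence for tricategories}, Mem. Amer. Math. Soc. 117 (1995), no.~558.

\bibitem[Gu]{Gu} N.~Gurski, \emph{Coherence in three-dimensional category theory}, Cambridge University Press, 2013.

\bibitem[HS]{HS} L.~Wester Hansen, M.~Shulman, \emph{Constructing symmetric monoidal bicategories functorially}, arXiv:1910.09240.

\bibitem[JFS]{JFS} T.~Johnson-Freyd, C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. 307 (2017) 147--223.

\bibitem[JY]{JY} D.~Jaklitsch, H.~Yadav, \emph{$\otimes$-Frobenius functors and exact module categories}, arXiv:2501.16978.

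\bibitem[KYZ]{KYZ} L.~Kong, W.~Yuan, H.~Zheng, \emph{Pointed Drinfeld center functor}, Comm. Math. Phys. 381 (2021) 1409--1443, arXiv:1912.13168.

\bibitem[KZ]{KZ} L.~Kong, H.~Zheng, \emph{The center functor is fully faithful}, Adv. Math. 339 (2018) 749--779.

\bibitem[OU]{OU} V.~Ostrik, A.~Utiralova, \emph{A non-semisimple Witt class}, arXiv:2602.10519.

\bibitem[Sch]{Sch} P.~Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001) 325--346.

\bibitem[Sh]{Sh} K.~Shimizu, \emph{Further results on the structure of (co)ends in finite abelian categories}, Appl. Categ. Structures 28 (2020) 237--286, arXiv:1801.02493.

\bibitem[SY]{SY} K.~Shimizu, H.~Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\end{thebibliography}

\end{document}
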